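\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PN}{\mathbb{P}_N}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\overline{\Phi}}
\newcommand{\gE}{\gamma_{\mathrm{E}}}
\newcommand{\dK}{d_{\mathrm{K}}}

\title{Sharp Constants in Normal Approximation for\\ Many Interacting Worlds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we find the exact constants in the normal approximation for the ground state of the harmonic oscillator with $N$ interacting worlds. For every $N\ge2$, the Kolmogorov distance is less than $e^{-\gE}/N$, where $\gE$ is Euler's constant, and $e^{-\gE}=0.5614\ldots$ is the best possible constant. For every $p\ge1$, we obtain an asymptotic equivalent of the Wasserstein distance of order $p$. These results sharpen both parts of the main theorem of Chen and Th\`anh [{\it Ann. Appl. Probab.} (2023)] and solve their open problem on the orders $p>1$.
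\end{abstract}

\noindent{\it MSC:} 60F05, 81Q65.

\noindent{\it Keywords:} normal approximation, many interacting worlds, Mills ratio, Stein's method, best constant, Wasserstein distance.

\section{Introduction}\label{sec:int}

In the many-interacting-worlds (MIW) theory of Hall, Deckert, and Wiseman \cite{HDW}, the wave function is replaced by finitely many classical worlds which repel one another. For the one-dimensional harmonic oscillator, $N$ worlds at rest at the points $x_1>\dots>x_N$ have energy
\[
\sum_{n=1}^N x_n^2+\sum_{n=1}^N\left(\frac1{x_{n-1}-x_n}-\frac1{x_n-x_{n+1}}\right)^2,
\]
with the convention $x_0=\infty$, $x_{N+1}=-\infty$. The configuration of least energy has mean zero and solves
\begin{equation}\label{rec}
x_{n+1}=x_n-\frac1{x_1+\dots+x_n},\qquad 1\le n\le N-1.
\end{equation}
Let $\PN$ be the probability measure with mass $1/N$ at each of these points. If the theory is to reproduce quantum mechanics, then $\PN$ has to approach the standard normal distribution $\gamma$. We measure the error by the Kolmogorov distance and by the Wasserstein distances of order $p\ge 1$,
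\[
\dK(\PN,\gamma)=\sup_{z\in\mathbb R}\big|\PN((-\infty,z])-\gamma((-\infty,z])\big|,\qquad
d_p(\PN,\gamma)=\inf\big(\E|W-Z|^p\big)^{1/p},
\]
where the infimum runs over all couplings of $W\sim\PN$ and $Z\sim\gamma$.

McKeague and Levin \cite{ML} established the convergence, with the bound $d_1(\PN,\gamma)\le4/\sqrt{\log N}$. The correct orders were found by Chen and Th\`anh \cite{CT}, who used Stein's method and a zero-bias coupling to prove that
\begin{equation}\label{CT}
\frac1{2N}\le \dK(\PN,\gamma)\le\frac{55}N,\qquad
\frac{\sqrt{\log(N/2)}}{2N}-\frac CN\le d_1(\PN,\gamma)\le\frac{16\sqrt{\log N}}N.
\end{equation}
They left optimal bounds on $d_p(\PN,\gamma)$, $p>1$, as an open problem \cite[Remark 1.1]{CT}. Other proofs of the upper rate $\sqrt{\log N}/N$ were given by McKeague and Swan \cite{MS} and by Loomis and Sethuraman \cite{LS}, in their work on higher dimensions and on higher energy states, respectively. For the Maxwell state, see also McKeague, Pek\"oz, and Swan \cite{MPS}. To our knowledge, neither the sharp constants in \eqref{CT} nor the rates for $p>1$ have been determined.

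A natural benchmark is the smallest error which any $N$ equally weighted points can achieve,
\[
d_p^*(N)=\inf_{z_1,\dots,z_N\in\mathbb R}d_p\Big(\frac1N\sum_{n=1}^N\delta_{z_n},\gamma\Big).
\]
Xu and Berger \cite[Example 5.18]{XB} showed that $d_p^*(N)$ has order $\sqrt{\log N}/N$ for $p=1$ and order $N^{-1/p}(\log N)^{-1/2}$ for $p>1$; see also Bencheikh and Jourdain \cite{BJ}. This bounds $d_p(\PN,\gamma)$ from below, but not from above.

In this paper, we replace the constant $55$ in \eqref{CT} by $e^{-\gE}=0.5614\ldots$ and show that no smaller constant is possible. We prove that $Nd_1(\PN,\gamma)/\sqrt{\log N}\to1/\sqrt2$, and we find the next terms of the expansion. For $p>1$, we prove that $N^{1/p}\sqrt{\log N}\,d_p(\PN,\gamma)$ has an explicit positive limit. We also show that, for every $N$, the ground state is within a factor $2$ of the benchmark for all $p$, and within $1.7$ percent of it for $p=1$.

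All these results come from locating each world on the scale of normal probabilities. Our main tool is a quantity, built from the Mills ratio, whose increments along \eqref{rec} are exactly the errors of the trapezoidal rule for a completely monotone function. They are therefore positive and very small.

\begin{rem}
The identity behind this, \eqref{trap} below, is a local form of Stein's method. It combines the Stein equation satisfied by the Mills ratio with the relation $(x_1+\dots+x_n)(x_n-x_{n+1})=1$. The same relation underlies the zero-bias coupling introduced in \cite{ML} and used in \cite{CT}, and the discrete density approach of \cite{MS} is in a similar spirit. The reduction of Wasserstein distances to integrals over quantile cells in Section \ref{sec:W} is standard, and we take it from \cite{BJ,XB}.
\end{rem}

We use the following notation. The standard normal density and distribution function are $\varphi$ and $\Phi$, and $\bP=1-\Phi$. The digamma function is $\psi$, so that $\psi(n)=-\gE+\sum_{k=1}^{n-1}1/k$ and $\psi'(z)=\sum_{k\ge0}(z+k)^{-2}$. We always assume $N\ge2$, and we set $m=\lceil N/2\rceil$, $z_+=\max(z,0)$, and
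\[
S_n=x_1+\dots+x_n,\qquad t_n=N\bP(x_n),\qquad 1\le n\le N.
\]
The letter $C$ stands for absolute constants, not always the same, and the constants implied by $O(\cdot)$ are absolute as well.

Section \ref{sec:main} contains some preliminaries and the statements of the theorems. The locations of the worlds and the Kolmogorov distance are treated in Section \ref{sec:K}, and the Wasserstein distances in Section \ref{sec:W}. The proofs of the purely analytic lemmas are collected in the Appendix.

\section{Main results}\label{sec:main}

We begin with two known facts. The first one is due to McKeague and Levin \cite{ML}; see also \cite[Lemma 2.1]{CT}.

\begin{lem}\label{lem:ML}
The recursion \eqref{rec} has exactly one strictly decreasing solution with $S_N=0$. This solution satisfies $x_{N+1-n}=-x_n$ for $1\le n\le N$.
\end{lem}

From now on, $x_1,\dots,x_N$ is this solution. Since $t_{N+1-n}=N-t_n$, it is enough to describe $t_1,\dots,t_m$. The second fact is due to Sampford \cite{Sam}.

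\begin{lem}\label{lem:Sam}
The normal hazard rate $\lambda=\varphi/\bP$ is convex on $\mathbb R$.
\end{lem}

Our first theorem locates the worlds.

\begin{thm}\label{thm:loc}
For all $N\ge2$ and $1\le n\le m$,
\begin{equation}\label{loc}
n-0.56<N\bP(x_n)<e^{\psi(n)}.
\end{equation}
Moreover, as $N\to\infty$, uniformly in $1\le n\le m$,
\begin{equation}\label{locas}
\log\big(N\bP(x_n)\big)=\psi(n)-\frac{\psi'(n)-\psi'(m)}{4\log N}+O\left(\frac1{n(\log N)^{3/2}}\right).
\end{equation}
\end{thm}

The next two theorems are the sharp forms of the two parts of \eqref{CT}.

\begin{thm}\label{thm:K}
For all $N\ge2$,
\begin{equation}\label{K1}
\dK(\PN,\gamma)<\frac{e^{-\gE}}N.
\end{equation}
The constant is best possible. Indeed, $\dK(\PN,\gamma)=\bP(x_1)$ for all large $N$, and
\begin{equation}\label{K2}
\dK(\PN,\gamma)=\frac{e^{-\gE}}N\left(1-\frac{\pi^2}{24\log N}+O\big((\log N)^{-3/2}\big)\right).
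\end{equation}
\end{thm}

For $p\ge1$ and $n\ge1$, let $I_{n,p}=\int_{n-1}^n|\log t-\psi(n)|^p\,dt$, and define
\[
c_1=\lim_{K\to\infty}\Big(2\sum_{n=1}^KI_{n,1}-\frac12\log K\Big),\qquad
c_p=2\sum_{n=1}^\infty I_{n,p}\quad(p>1).
\]
The proof will show that these constants exist and are finite. Numerically, $c_1\approx1.39$.

\begin{thm}\label{thm:W}
{\rm(i)} For all $N\ge2$ and $p\ge1$,
\begin{equation}\label{W1}
d_p(\PN,\gamma)\le2\,d_p^*(N),\qquad d_1(\PN,\gamma)\le1.017\,d_1^*(N),
\end{equation}
and
\begin{equation}\label{W2}
\frac1{2N}\,\Phi^{-1}\Big(1-\frac1{2N}\Big)\le d_1(\PN,\gamma)\le\frac{0.72\sqrt{\log N}+1.23}N.
\end{equation}
{\rm(ii)} For each $p>1$, as $N\to\infty$,
\begin{equation}\label{W3}
d_p(\PN,\gamma)\sim\frac{c_p^{1/p}}{N^{1/p}\sqrt{2\log N}}.
\end{equation}
In particular,
\begin{equation}\label{W4}
d_2(\PN,\gamma)\sim\sqrt{\frac{\log(2\pi)-\gE}{N\log N}}.
\end{equation}
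{\rm(iii)} As $N\to\infty$,
\begin{equation}\label{W5}
Nd_1(\PN,\gamma)=\sqrt{\frac{\log N}2}-\frac{\log(4\pi\log N)-4c_1+o(1)}{4\sqrt{2\log N}}.
\end{equation}
\end{thm}

\section{Bounds on the Kolmogorov distance}\label{sec:K}

This section is devoted to Theorems \ref{thm:loc} and \ref{thm:K}. For integers $k\ge0$ and $x\in\mathbb R$, let
\[
M_k(x)=\int_0^\infty u^ke^{-xu-u^2/2}\,du.
\]
Then $M_0=\bP/\varphi=1/\lambda$ is the Mills ratio, each $M_k$ is positive, and $M_k'=-M_{k+1}$. Integration by parts gives
\begin{equation}\label{Mrec}
xM_0(x)+M_1(x)=1,\qquad xM_k(x)+M_{k+1}(x)=kM_{k-1}(x)\quad(k\ge1).
\end{equation}
We also set
\[
D(x)=\frac{M_1(x)}2+\frac{1-3M_2(x)}{36x}\quad(x\ge1),\qquad
L(z)=\log\frac{z+1/2}{z-1/2}\quad(z>1/2).
\]
The next two lemmas do not involve the recursion, and are proved in the Appendix.

\begin{lem}\label{lem:M}
The function $D$ is decreasing on $[1,\infty)$. For $x\ge0$,
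\begin{equation}\label{M1}
M_1(x)\ge\frac1{x^2+3},\qquad (x^2+4)M_2(x)\le4\sqrt{\pi/2},\qquad x^{k+1}M_k(x)\le k!,
\end{equation}
and
\begin{equation}\label{M2}
xM_2(x)\le\frac13,\qquad M_4(x)\le3M_2(x)<4.
\end{equation}
\end{lem}

\begin{lem}\label{lem:psi}
For $n\ge1$,
\begin{equation}\label{psi}
0<\psi(n)-\log(n-1/2)<\frac1{24(n-1/2)^2}.
\end{equation}
If $\eta=0.06$, $0\le\varepsilon\le0.074$ and $N\ge6$, then
\begin{equation}\label{sum}
\sum_{k=1}^{\lfloor N/2\rfloor}\left(\frac1{k-\eta-\varepsilon}-L(k-\eta)\right)_+\le\frac{13}2\left(\varepsilon-\frac2{13(N+1)}\right)_+^2.
\end{equation}
\end{lem}

Write $a=x_1$, and define the numbers $\Delta_n$ by
\begin{equation}\label{Delta}
\log\frac{t_{n+1}}{t_n}=\frac1{n-\Delta_n},\qquad 1\le n\le N/2.
\end{equation}
If all the $\Delta_n$ vanished, then $t_n$ would be proportional to $e^{\psi(n)}$. The following lemma, which is the main step of the paper, shows that they are positive, small, and almost independent of $n$.

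\begin{lem}\label{lem:key}
Let $N\ge6$ and $1\le n\le N/2$. Then $a>1.3$,
\begin{equation}\label{key}
0<\Delta_n\le D(a),\qquad\text{and}\qquad\Big|\Delta_n-\frac1{2a^2}\Big|\le\frac C{a^3}.
\end{equation}
\end{lem}

\begin{proof}
For $1\le j\le N/2$, let $h_j=x_j-x_{j+1}=1/S_j$ and $y_j=(x_j+x_{j+1})/2$. By Lemma \ref{lem:ML}, we have $y_j\ge0$, that is, $x_j\ge h_j/2$. In particular, $S_j\ge a$.

{\it Step 1: the gaps.} Since $x_2=a-1/a>0$, we have $a>1$. The inequality $x_3\ge0$ means that $(a^2-1)(2a^2-1)\ge a^2$. Hence $a^2\ge1+1/\sqrt2$, so that $a>1.3>\sqrt{\pi/2}$ and $h_j<1$.

Next, $x_1x_2=a^2-1$, and
\[
x_{j-1}x_j-x_jx_{j+1}=x_j(h_{j-1}+h_j)\le2x_j/a,\qquad 2\le j\le n.
\]
Summing over $j$ and using $x_nx_{n+1}\le y_n^2$, we get $a^2+3\le2S_n/a+2+y_n^2\le(y_n^2+4)S_n/a$. Thus
\begin{equation}\label{gap1}
h_n\le\frac{y_n^2+4}{a(a^2+3)}.
\end{equation}
We will also need
\begin{equation}\label{gap2}
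\sum_{j=2}^nh_{j-1}h_j\le\frac1a-\frac{h_n^2}2.
\end{equation}
To see this, let $V_j=h_j\min(x_j,1)$, and note that $h_{j-1}-h_j=x_jh_{j-1}h_j>0$. For $2\le j\le n$, there are three cases:
\begin{itemize}
\item if $x_j\ge1$, then $V_{j-1}-V_j=x_jh_{j-1}h_j$;
\item if $x_{j-1}\le1$, then $V_{j-1}-V_j\ge h_j(x_{j-1}-x_j)=h_{j-1}h_j$;
\item if $x_j<1<x_{j-1}$, then $V_{j-1}-V_j=h_{j-1}h_j\big(x_j+(1-x_j)S_{j-1}\big)$, where $S_{j-1}>1$.
\end{itemize}
In each case $V_{j-1}-V_j\ge h_{j-1}h_j$. Since $V_1=1/a$ and $V_n\ge h_n^2/2$, this proves \eqref{gap2}.

{\it Step 2: an almost conserved quantity.} Let
\[
A_j=j-S_jM_0(x_j)-\tfrac12M_1(x_j).
\]
The first identity in \eqref{Mrec} gives $A_1=M_1(a)/2$. Together with $S_{j+1}=S_j+x_{j+1}$ and $S_j=1/h_j$, it also gives
\begin{equation}\label{trap}
A_{j+1}-A_j=\frac{M_1(x_j)+M_1(x_{j+1})}2-\frac1{h_j}\int_{x_{j+1}}^{x_j}M_1(x)\,dx.
\end{equation}
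The right-hand side is nonnegative, because $M_1$ is convex. By the Euler--Maclaurin formula, it equals $h_j\big(M_1'(x_j)-M_1'(x_{j+1})\big)/12-h_j^4M_1^{(4)}(\xi)/720$ for some $\xi$, and $M_1^{(4)}=M_5>0$. Therefore
\begin{equation}\label{An}
0\le A_n-\frac{M_1(a)}2\le\frac1{12}\sum_{j=1}^{n-1}h_j\big(M_2(x_{j+1})-M_2(x_j)\big).
\end{equation}
Let $\lambda_n$ be the mean value of $\lambda$ on $[x_{n+1},x_n]$. Since $\lambda=-(\log\bP)'$, we have $\log(t_{n+1}/t_n)=h_n\lambda_n$, and so
\begin{equation}\label{Dl}
\Delta_n=n-S_n/\lambda_n.
\end{equation}

{\it Step 3: the lower bound.} By Lemma \ref{lem:Sam}, $\lambda_n\ge\lambda(y_n)$. Since $M_2$ is decreasing, Taylor's formula yields
\[
\frac1{\lambda_n}\le M_0(y_n)\le M_0(x_n)+\frac{h_n}2M_1(x_n)+\frac{h_n^2}8M_2(y_n).
\]
Hence $\Delta_n\ge A_n-h_nM_2(y_n)/8$. From \eqref{gap1} and \eqref{M1}, we have $h_nM_2(y_n)\le4\sqrt{\pi/2}\,M_1(a)/a$. With \eqref{An}, this gives
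\begin{equation}\label{low}
\Delta_n\ge\frac{M_1(a)}2\left(1-\frac{\sqrt{\pi/2}}a\right)>0.
\end{equation}

{\it Step 4: the upper bound.} On $(0,\infty)$, let $\nu(du)=e^{-x_nu-u^2/2}du$ and $\rho(u)=h_nu/(1-e^{-h_nu})$. Since $M_0(x_n-s)=\int e^{su}\nu(du)$, the Cauchy--Schwarz inequality gives
\[
\lambda(x_n-s)\Big(\int\rho\,d\nu\Big)^2\le\int\rho(u)^2e^{-su}\,\nu(du).
\]
The mean value of $e^{-su}$ over $0\le s\le h_n$ is $1/\rho(u)$. Averaging over $s$, we therefore obtain $1/\lambda_n\ge\int\rho\,d\nu$. For $z>0$,
\[
\frac z{1-e^{-z}}=1+\frac z2+\sum_{k=1}^\infty\frac{2z^2}{z^2+4\pi^2k^2}\ge1+\frac z2+\frac{z^2}{12}-\frac{z^4}{720}.
\]
We apply this with $z=h_nu$, integrate with respect to $\nu$, and use \eqref{Dl}. The result is
\begin{equation}\label{up}
\Delta_n\le A_n-\frac{h_n}{12}M_2(x_n)+\frac{h_n^3}{720}M_4(x_n).
\end{equation}
By summation by parts, the sum in \eqref{An} equals
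\[
h_nM_2(x_n)-\frac{M_2(a)}a+\sum_{j=2}^nh_{j-1}h_j\,x_jM_2(x_j).
\]
Its first term cancels against the negative term in \eqref{up}. Using \eqref{M2}, \eqref{gap2} and $h_n<1$, we conclude that
\[
\Delta_n\le\frac{M_1(a)}2-\frac{M_2(a)}{12a}+\frac1{36}\Big(\frac1a-\frac{h_n^2}2\Big)+\frac{h_n^3}{180}\le D(a).
\]

{\it Step 5: the asymptotic estimate.} By \eqref{up} and \eqref{M2}, we have $\Delta_n\le A_n$. If $j<n$ and $x\in[x_{j+1},x_j]$, then $x\ge0$ and $y_j\le x+1$. Thus \eqref{An}, together with \eqref{gap1} for the index $j$, gives
\[
\Delta_n\le\frac{M_1(a)}2+\frac1{12a^3}\int_0^\infty\big((x+1)^2+4\big)M_3(x)\,dx.
\]
The integral is finite by \eqref{M1}. Since $1/(a^2+3)\le M_1(a)\le1/a^2$, this bound and \eqref{low} prove the last assertion in \eqref{key}.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{loc}]
For $N=2,3,4,5$, solving \eqref{rec} gives $a^2=1/2$, $1$, $(7+\sqrt{17})/8$ and $1+1/\sqrt2$, respectively. To three decimals, the corresponding vectors $(t_1,\dots,t_m)$ are
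\[
(0.480),\qquad(0.476,\ 1.500),\qquad(0.477,\ 1.481),\qquad(0.478,\ 1.471,\ 2.500).
\]
As $e^{\psi(n)}>n-1/2$ by \eqref{psi}, and $t_m=m-1/2$ exactly for odd $N$, both bounds in \eqref{loc} hold in these cases.

Let $N\ge6$. Since $\Delta_n>0$ and $\psi(n+1)-\psi(n)=1/n$, it follows from \eqref{Delta} that $t_ne^{-\psi(n)}$ is increasing for $1\le n\le\lfloor N/2\rfloor+1$. If $N$ is odd, then $t_m=m-1/2<e^{\psi(m)}$. If $N$ is even, then
\[
t_m+t_{m+1}=N<e^{\psi(m)}+e^{\psi(m+1)},
\]
and the monotonicity again forces $t_m<e^{\psi(m)}$. In both cases, $t_n<e^{\psi(n)}$ for all $n\le m$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{loc}]
We may assume that $N\ge6$. Let $\eta=0.06$ and
\[
B(N)=\eta+\sqrt{\frac{4\eta}{13N}}+\frac2{13(N+1)},\qquad B(\infty)=\eta.
\]
We first show that
\begin{equation}\label{DB}
D(a)\le\min\big(B(N),\,0.134\big).
\end{equation}
This uses Table \ref{tab}, whose entries are values of explicit functions of $\Phi$ and $\varphi$. Recall that $M_0=\bP/\varphi$, $M_1(b)=1-bM_0(b)$ and $M_2(b)=M_0(b)-bM_1(b)$.

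\begin{table}[ht]
\centering
\begin{tabular}{rrcccc}
\hline
$N_1$&$N_2$&$b$&$N_1\bP(b-1/b)\ge$&$D(b)\le$&$B(N_2)\ge$\\
\hline
6&6&1.38&1.53&0.1325&0.1374\\
7&7&1.46&1.53&0.1253&0.1305\\
8&9&1.52&1.55&0.1203&0.1206\\
10&11&1.63&1.54&0.1117&0.1137\\
12&14&1.71&1.56&0.1059&0.1065\\
15&18&1.81&1.56&0.0993&0.1001\\
19&25&1.92&1.53&0.0926&0.0930\\
26&38&2.05&1.53&0.0855&0.0859\\
39&70&2.20&1.57&0.0782&0.0784\\
71&200&2.40&1.67&0.0698&0.0703\\
201&$\infty$&2.75&1.70&0.0579&0.0600\\
\hline
\end{tabular}
\caption{The values used to prove \eqref{DB}.}\label{tab}
\end{table}

Choose the row with $N_1\le N\le N_2$. By the upper bound in \eqref{loc},
\[
N\bP(a-1/a)=t_2<e^{1-\gE}<1.53\le N\bP(b-1/b).
\]
Hence $a>b$. Since $D$ and $B$ are decreasing, $D(a)\le D(b)\le B(N_2)\le B(N)$. Also $D(b)\le0.134$ in every row, so \eqref{DB} holds.

Now let $\varepsilon=(D(a)-\eta)_+$ and $r_n=t_n/(n-1/2-\eta)$. By \eqref{Delta} and \eqref{key},
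\[
\log\frac{r_{k+1}}{r_k}\le\frac1{k-\eta-\varepsilon}-L(k-\eta),\qquad1\le k\le N/2.
\]
If $N$ is odd, then $r_m=N/(N-2\eta)$. If $N$ is even, then the identity $t_m+t_{m+1}=N$ shows that $N/(N-2\eta)$ is a weighted mean of $r_m$ and $r_{m+1}$. In either case, $r_j\ge N/(N-2\eta)$ for some $j$ with $m\le j\le\lfloor N/2\rfloor+1$. By \eqref{DB}, we have $\varepsilon\le0.074$ and $\varepsilon\le B(N)-\eta$. So \eqref{sum} gives, for $n\le m$,
\[
\log r_n\ge\log\frac N{N-2\eta}-\frac{13}2\left(\varepsilon-\frac2{13(N+1)}\right)_+^2\ge\log\frac N{N-2\eta}-\frac{2\eta}N>0.
\]
This means that $t_n>n-0.56$.
\end{proof}

\begin{proof}[Proof of \eqref{locas}]
By \eqref{loc}, $0.44<N\bP(a)<0.57$, and so $a^2=2\log N+O(\log\log N)$. Lemma \ref{lem:key} then gives, uniformly in $k\le N/2$,
\begin{equation}\label{incr}
\log\frac{t_{k+1}}{t_k}-\frac1k=\frac{\Delta_k}{k(k-\Delta_k)}=\frac1{k^2}\left(\frac1{4\log N}+O\big((\log N)^{-3/2}\big)\right).
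\end{equation}
For odd $N$, we have $t_m=m-1/2$. For even $N$, \eqref{Delta} and $t_m+t_{m+1}=2m$ give
\[
t_m=m\Big(1-\tanh\frac1{2(m-\Delta_m)}\Big)=m-\frac12+O(1/m).
\]
In both cases, $\log t_m=\psi(m)+O(N^{-2})$ by \eqref{psi}. Summing \eqref{incr} over $n\le k<m$ yields \eqref{locas}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
The function $z\mapsto N\PN((z,\infty))$ jumps from $n$ to $n-1$ at $x_n$, and is constant between the jumps. By symmetry,
\[
N\dK(\PN,\gamma)=\max_{1\le n\le m}\max\big(t_n-(n-1),\ n-t_n\big).
\]
By \eqref{loc}, $n-t_n<0.56$. For $2\le n\le m$, \eqref{loc} and \eqref{psi} give
\[
t_n-(n-1)<\tfrac12+\tfrac32\big(e^{1/54}-1\big)<0.53.
\]
Consequently,
\[
t_1\le N\dK(\PN,\gamma)\le\max(t_1,\,0.56).
\]
Both $t_1$ and $0.56$ are smaller than $e^{\psi(1)}=e^{-\gE}$, which proves \eqref{K1}. By \eqref{locas}, $t_1\to e^{-\gE}$, so that $N\dK(\PN,\gamma)=t_1$ for large $N$. Finally, \eqref{K2} is the case $n=1$ of \eqref{locas}, because $\psi'(1)=\pi^2/6$ and $\psi'(m)=O(1/N)$.
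\end{proof}

\begin{rem}
Since $D(a)\to0$ as $N\to\infty$, inequality \eqref{DB} is automatic for large $N$. Thus none of the asymptotic statements in this paper depends on Table \ref{tab}.
\end{rem}

\section{Bounds on the Wasserstein distances}\label{sec:W}

For $0<t<N$, let $Q(t)=\Phi^{-1}(1-t/N)$, so that $x_n=Q(t_n)$. The monotone coupling is optimal on the line (see, for example, \cite{BJ}). Hence, for any $z_1\ge\dots\ge z_N$,
\begin{equation}\label{cells}
N\,d_p\Big(\frac1N\sum_{n=1}^N\delta_{z_n},\gamma\Big)^p=\sum_{n=1}^N\int_{n-1}^n|Q(t)-z_n|^p\,dt.
\end{equation}
Let $J_{n,p}$ be the $n$th integral on the right when $z_n=x_n$. By symmetry, $J_{N+1-n,p}=J_{n,p}$. We also set
\[
w(t)=-Q'(t)=\frac1{N\varphi(Q(t))}=\frac{M_0(Q(t))}t,\qquad\ell=\sqrt{2\log N}.
\]
Differentiation gives $w'=-Qw^2$ and $w''=(1+2Q^2)w^3$. Thus $w$ is convex, symmetric about $N/2$, and decreasing on $(0,N/2]$. Moreover, $tw(t)$ is increasing, and $0\le Q(1)\le\ell$.

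\begin{proof}[Proof of \eqref{W1} and \eqref{W2}]
Fix $n$, and let $X=Q(U)$ with $U$ uniform on $(n-1,n)$. By \eqref{K1}, the number $\theta=\mathbb P(X\ge x_n)=t_n-(n-1)$ lies in $[1/3,2/3]$. Let $z\le x_n$ and $s=x_n-z$. Then
\[
\E|X-z|^p\ge\E(X-x_n)_+^p+\theta s^p+\E(z-X)_+^p.
\]
On the other hand, $(x_n-X)_+\le(z-X)_++s\mathbf 1(X<x_n)$ and $1-\theta\le2\theta$, so that
\[
\E(x_n-X)_+^p\le2^{p-1}\big(\E(z-X)_+^p+(1-\theta)s^p\big)\le2^p\big(\E(z-X)_+^p+\theta s^p\big).
\]
Hence $J_{n,p}\le2^p\,\E|X-z|^p$. The case $z>x_n$ follows by considering $-X$. In view of \eqref{cells}, this proves the first inequality in \eqref{W1}.

Now let $p=1$. The $n$th integral in \eqref{cells} is smallest when $z_n$ is the median $Q(n-1/2)$. Call this smallest value $J_n^*$, so that $Nd_1^*(N)=\sum_{n=1}^NJ_n^*$. Let $\|t\|$ be the distance from $t$ to the nearest integer. By Fubini's theorem,
\[
J_n^*=\int_{n-1}^n\|t\|\,w(t)\,dt,\qquad J_{n,1}-J_n^*=\int_{n-1/2}^{t_n}(2t-2n+1)\,w(t)\,dt.
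\]
If $n\le N/2$, then \eqref{loc} and the monotonicity of $w(t)$ and of $tw(t)$ show that, in the last integral, $w(t)\le w(n-1/2)$ when $t_n\ge n-1/2$, and $w(t)\le(0.5/0.44)\,w(n-1/2)$ otherwise. If $n=(N+1)/2$, then that integral vanishes. Therefore
\begin{equation}\label{excess}
0\le J_{n,1}-J_n^*\le\beta_n\,(t_n-n+1/2)^2\,w(n-1/2),\qquad n\le m,
\end{equation}
where $\beta_n=1$ if $t_n\ge n-1/2$, and $\beta_n=0.5/0.44$ otherwise. By \eqref{loc} and \eqref{K1}, we have $-0.06<t_n-n+1/2<0.0615$, so the right-hand side of \eqref{excess} is at most $0.0041\,w(n-1/2)$. Jensen's inequality gives $J_n^*\ge w(n-1/2)/4$. Hence $J_{n,1}\le1.017J_n^*$, which completes the proof of \eqref{W1}.

By convexity, $w(c+s)+w(c-s)$ is increasing in $s\ge0$. Chebyshev's integral inequality on $0\le s\le1/2$, with $c=n$ and with $c=n-1/2$, therefore gives
\[
\int_{n-1/2}^{n+1/2}\|t\|\,w(t)\,dt\ge\frac14\int_{n-1/2}^{n+1/2}w(t)\,dt,\qquad J_n^*\le\frac14\int_{n-1}^nw(t)\,dt.
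\]
We sum the first inequality over $1\le n\le N-1$ and the second over $2\le n\le N-1$, and obtain
\[
\tfrac12Q(1/2)\le Nd_1^*(N)\le\tfrac12Q(1)+2J_1^*.
\]
The lower bound in \eqref{W2} follows. For $Z\sim\gamma$, the number $J_1^*$ is the mean absolute deviation about the median of $Z$ given $Z>Q(1)$. By Lemma \ref{lem:Sam},
\[
(J_1^*)^2\le\operatorname{Var}\big(Z\mid Z>Q(1)\big)=1-\lambda'(Q(1))\le1-\lambda'(0)=1-2/\pi.
\]
Thus $Nd_1(\PN,\gamma)\le1.017\big(\ell/2+2\sqrt{1-2/\pi}\big)\le0.72\sqrt{\log N}+1.23$.
\end{proof}

\begin{proof}[Proof of \eqref{W3} and \eqref{W4}]
For fixed $t>0$, we have $Q(t)\sim\ell$ as $N\to\infty$. Since $xM_0(x)\to1$ as $x\to\infty$,
\begin{equation}\label{wlim}
\ell\,w(t)\to1/t.
\end{equation}
For $x\ge0$, we have $M_0(x)\le C/(1+x)$ and $1-\log\bP(x)\le C(1+x)^2$. Hence $tw(t)\le C(1+\log(N/t))^{-1/2}$ for $t\le N/2$. As $\log N\le(1+\log(N/t))(1+(\log t)_+)$, we get
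\begin{equation}\label{wdom}
\ell\,w(t)\le\frac{C\sqrt{1+(\log t)_+}}t,\qquad0<t\le N/2.
\end{equation}
By \eqref{locas}, $t_n\to e^{\psi(n)}$ for fixed $n$. So, for $n-1<t<n$,
\[
\ell\,(Q(t)-x_n)=\int_t^{t_n}\ell\,w(s)\,ds\to\psi(n)-\log t.
\]
By \eqref{wdom} and the symmetry of $w$, the left-hand side is bounded in absolute value by $C(1+|\log t|)$ if $n=1$, and by $C\sqrt{\log n}/n$ if $2\le n\le m$. By dominated convergence,
\begin{equation}\label{Jlim}
\ell^pJ_{n,p}\to I_{n,p}\qquad\text{for fixed }n\ge1\text{ and }p\ge1.
\end{equation}
For $p>1$, the bound $\ell^pJ_{n,p}\le(C\sqrt{\log n}/n)^p$, $2\le n\le m$, is summable in $n$. A second application of dominated convergence, together with \eqref{cells} and symmetry, shows that $c_p<\infty$ and $N\ell^pd_p(\PN,\gamma)^p\to c_p$. This is \eqref{W3}. Relation \eqref{W4} now follows from Lemma \ref{lem:c2} below, which is proved in the Appendix.
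\end{proof}

\begin{lem}\label{lem:c2}
We have $c_2=2(\log(2\pi)-\gE)$.
\end{lem}

\begin{proof}[Proof of \eqref{W5}]
For $2\le n\le N-1$, let $R_n=J_{n,1}-\frac14\int_{n-1}^nw(t)\,dt$. Then $R_{N+1-n}=R_n$ and
\begin{equation}\label{dec}
Nd_1(\PN,\gamma)-\tfrac12Q(1)=2J_{1,1}+\sum_{n=2}^{N-1}R_n.
\end{equation}
By \eqref{wlim}--\eqref{Jlim}, $\ell R_n\to I_{n,1}-\frac14\log\frac n{n-1}$ for fixed $n$. It remains to control the large indices.

Let $2\le n\le m$. For $t\le N/2$, we have $|w'(t)|=Q(t)M_0(Q(t))\,w(t)/t\le w(t)/t$. Since $\|t\|-1/4$ has mean zero on $[n-1,n]$, \eqref{wdom} and the symmetry of $w$ give
\[
\ell\,\Big|J_n^*-\frac14\int_{n-1}^nw(t)\,dt\Big|\le\ell\sup_{[n-1,n]}|w'|\le\frac{C\sqrt{\log n}}{n^2}.
\]
By \eqref{locas} and \eqref{psi}, $|t_n-n+1/2|\le C(n^{-1}+\ell^{-2})$ for large $N$. Thus \eqref{excess} and \eqref{wdom} give
\[
0\le\ell\,(J_{n,1}-J_n^*)\le\frac{C\sqrt{\log n}}{n^3}+\frac{C\,w(n-1/2)}{\ell^3}.
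\]
By convexity, $\sum_{n=2}^{N-1}w(n-1/2)\le\int_1^{N-1}w(t)\,dt=2Q(1)\le2\ell$. Hence, for every $K\ge1$,
\[
\ell\sum_{K<n\le m}|R_n|\le C\sum_{n>K}\frac{\sqrt{\log n}}{n^2}+\frac C{\ell^2}.
\]
We multiply \eqref{dec} by $\ell$, let $N\to\infty$, and then let $K\to\infty$. This shows that the series below converges absolutely and that
\[
\ell\Big(Nd_1(\PN,\gamma)-\tfrac12Q(1)\Big)\to2I_{1,1}+2\sum_{n=2}^\infty\Big(I_{n,1}-\frac14\log\frac n{n-1}\Big)=c_1.
\]
Finally, $\bP(x)\sim\varphi(x)/x$ gives the classical expansion $Q(1)=\ell-\big(\log(4\pi\log N)+o(1)\big)/(2\ell)$, and \eqref{W5} follows.
\end{proof}

\appendix
\section{Appendix}

Here we supply the proofs of Lemmas \ref{lem:M}, \ref{lem:psi} and \ref{lem:c2}.

\begin{proof}[Proof of Lemma \ref{lem:M}]
Let $x\ge0$. We omit the argument $x$ of $M_k$. By \eqref{Mrec},
\begin{equation}\label{Mineq}
xM_0\le1,\qquad xM_k\le kM_{k-1},\qquad M_{k+1}\le kM_{k-1}\qquad(k\ge1).
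\end{equation}
This gives $x^{k+1}M_k\le k!$ and $M_4\le3M_2\le3M_2(0)=3\sqrt{\pi/2}<4$. It also gives
\[
1=M_1+x(xM_1+M_2)\le(x^2+3)M_1,
\]
an inequality which appears, in an equivalent form, in the Appendix of \cite{CT}. Next,
\[
3xM_2=x^2M_3+xM_4\le(x^2+4)M_3.
\]
So the derivative $2xM_2-(x^2+4)M_3$ of $(x^2+4)M_2$ is nonpositive, and \eqref{M1} is proved.

The function $xM_2$ vanishes at $0$ and at $\infty$, and so attains its maximum at a point $x>0$ where $M_3=M_2/x$. At this point, \eqref{Mrec} gives successively
\[
M_1=\frac{x^2+1}{2x}M_2,\qquad M_0=\frac{x^2+3}2M_2,\qquad1=\frac{x^4+4x^2+1}{2x}M_2.
\]
The maximum is therefore $2x^2/(x^4+4x^2+1)\le1/3$, which completes the proof of \eqref{M2}. Finally, for $x\ge1$, \eqref{Mineq} gives
\[
D'(x)=-\frac{M_2}2+\frac{xM_3+M_2}{12x^2}-\frac1{36x^2}<-\frac{M_2}2+\frac{M_2}{3x^2}<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:psi}]
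For $z>1/2$,
\begin{equation}\label{Lser}
L(z)=\sum_{i=0}^\infty\frac1{(2i+1)4^iz^{2i+1}}=\frac1z+\frac1{12z^3}+\frac1{80z^5}+\cdots.
\end{equation}
Hence
\[
0<L(k)-\frac1k\le\frac1{12k(k^2-1/4)}<\frac1{24}\left(\frac1{(k-1/2)^2}-\frac1{(k+1/2)^2}\right).
\]
Since $\psi(n)-\log(n-1/2)=\sum_{k\ge n}(L(k)-1/k)$, we obtain \eqref{psi}. This estimate is well known; see DeTemple \cite{DeT}.

For \eqref{sum}, let $z=k-\eta\ge0.94$. Then $\varepsilon^2z/(z-\varepsilon)\le0.074^2\cdot0.94/0.866<0.006$, and so
\[
\frac1{z-\varepsilon}=\frac1z+\frac\varepsilon{z^2}+\frac{\varepsilon^2}{z^2(z-\varepsilon)}\le\frac1z+\frac\varepsilon{z^2}+\frac{0.006}{z^3}.
\]
We have $\frac1{12}-\frac1{13}-0.006>0.0004>\big(\frac1{78}-\frac1{80}\big)z^{-2}$. Thus \eqref{Lser} yields
\begin{equation}\label{term}
\frac1{z-\varepsilon}-L(z)\le\frac1{z^2}\left(\varepsilon-\frac1{13}\Big(\frac1z+\frac1{6z^3}\Big)\right).
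\end{equation}
We now use the classical bounds
\[
\frac1z+\frac1{2z^2}<\psi'(z)<\frac1z+\frac1{2z^2}+\frac1{6z^3},\qquad z>0.
\]
The interval $[\psi'(z+1),\psi'(z)]$ has length $z^{-2}$, and its midpoint $\psi'(z)-1/(2z^2)$ is less than $1/z+1/(6z^3)$. Hence \eqref{term} implies
\[
\Big(\frac1{z-\varepsilon}-L(z)\Big)_+\le\int_{\psi'(z+1)}^{\psi'(z)}\Big(\varepsilon-\frac s{13}\Big)_+ds.
\]
For $1\le k\le\lfloor N/2\rfloor$, these intervals do not overlap, and they lie in $[\psi'(z_0),\infty)$, where $z_0=N/2+0.94\ge3.94$. Since $(2z_0+1)(z_0-0.44)-2z_0^2=0.12z_0-0.44>0$,
\[
\psi'(z_0)>\frac{2z_0+1}{2z_0^2}>\frac1{z_0-0.44}=\frac2{N+1}.
\]
The sum in \eqref{sum} is therefore at most $\int_{2/(N+1)}^\infty(\varepsilon-s/13)_+\,ds$, which is the asserted bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:c2}]
Let $K\ge1$, $P=\psi(K+1)$ and $H_K=\sum_{n=1}^K1/n$. We have
\[
\int_0^K\log^2t\,dt=K(\log^2K-2\log K+2).
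\]
Summation by parts, with $\psi(n+1)-\psi(n)=1/n$, gives
\begin{align*}
\sum_{n=1}^K\psi(n)\int_{n-1}^n\log t\,dt&=PK(\log K-1)-\log K!+K,\\
\sum_{n=1}^K\psi(n)^2&=K(P^2-2P+2)-H_K.
\end{align*}
Expanding the square in $I_{n,2}$, we find
\[
\sum_{n=1}^KI_{n,2}=K(P-\log K)^2+2(\log K!-K\log K+K)-H_K.
\]
The first term is $O(1/K)$. By Stirling's formula, the second is $\log(2\pi K)+o(1)$, while $H_K=\log K+\gE+o(1)$. Hence the sum tends to $\log(2\pi)-\gE$.
\end{proof}

\end{document}
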